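\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\J}{\mathcal J}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Extreme Analysis of Exponential Integrals of Rough Gaussian Fields -- On the Tail Asymptotics without Differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the integral of the exponential of a stationary Gaussian field over a compact subset of $\Real^d$. Sharp approximations of its tail have been available for fields with at least two derivatives, and Liu and Xu left the non-differentiable case as an open problem. We derive the sharp approximation in every dimension and for every index of roughness. The only local assumption is that one minus the correlation function is regularly varying at the origin. A large integral is produced by one narrow peak whose shape minimizes a free energy, and the constant in the approximation is a Fredholm determinant. We also approximate, in total variation, the law of the field given that the integral is large.
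\end{abstract}

\section{Introduction}\label{SecIntro}

Log-normal fields are a standard model for positive quantities that vary in space or time, and what is observed is often their total over a region. In this paper, $\xi$ is a stationary Gaussian field with mean zero, unit variance and covariance function $C$, the set $T\subset\Real^d$ is compact, and $\sigma>0$ is a constant. We study
\begin{equation}\label{tail}
P(I>b)\quad\mbox{as $b\to\infty$,}\qquad\mbox{where } I\triangleq\int_Te^{\sigma\xi(t)}dt .
\end{equation}
Our main interest is in fields for which $1-C(t)$ behaves like $|t|^\alpha$ with $\alpha<2$. They are continuous but not differentiable. The Ornstein--Uhlenbeck process is the simplest example.

Our contribution is an approximation of \eqref{tail} with vanishing relative error, for all $d\ge1$ and $0<\alpha\le2$. It consists of a constant, a regularly varying factor, and the exponential of a deterministic cost. We evaluate the cost explicitly when $C$ has a two-term expansion. The analysis also describes how the rare event occurs: the field has one peak, at a uniformly distributed location, with a deterministic shape and Gaussian fluctuations. For $\alpha<2$, this shape is not the conditional mean of $\xi$ given one high value.

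For the supremum of $\xi$, sharp asymptotics for all $\alpha$ go back to Pickands \cite{Pic69}; see \cite{Pit96} for fields. For the integral, Liu \cite{Liu12} obtained the sharp approximation when $\xi$ is three times differentiable. Liu and Xu added a varying mean \cite{LX12}, and approximated the conditional law in total variation for twice differentiable fields \cite{LX14}. In Section 1.2 of \cite{LX14} they ask for parallel results for non-differentiable fields. They point out that the methods for Brownian motion \cite{Yor92} do not extend. Work on rough fields includes simulation algorithms \cite{LX14b}, bounds for fractional Brownian motion \cite{LP23}, and large deviations for Volterra processes \cite{JOPZ26}. The relation $\log P(I>b)\sim-(\log b)^2/(2\sigma^2)$ follows from Gaussian concentration and Jensen's inequality. We know of no earlier sharp approximation of \eqref{tail} for rough stationary fields. Our theorems answer the questions of \cite{LX14} on the tail and on the conditional law, for constant mean. We do not treat simulation.

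The method comes from the analysis of a random differential equation by Liu and Zhou \cite{LZ13}, which builds on \cite{Liu12}. Their idea is that, near a high peak, the density $e^{\sigma\xi}/\int e^{\sigma\xi}$ has a limiting shape. One conditions on Gaussian coordinates of the peak, rewrites the rare event as an inequality for its height $u$ with error $o(1/u)$, and integrates the Gaussian density by dominated convergence. Their coordinates are $\xi$, $\xi'$ and $\xi''$ at a point, and their shape is a normal density. Neither is available for a rough field. We measure the height by averaging $\xi$ against the shape itself, and the shape is then determined by a nonlinear equation. Infinitely many modes of the remainder contribute to the constant, and their sum is controlled by an entropy inequality and Gaussian isoperimetry.

Several further tools are borrowed. Determinants and the separate treatment of translation modes are classical in Laplace's method \cite{ER82,Bol87}, and the use of isoperimetry follows \cite{Led96}. In the study of the shape we use the transport argument of \cite{CCH16} for $d=1$. For $d\ge2$ we use radial mass comparison as in \cite{KY12} and a Perron--Frobenius argument as in \cite{Len09}.

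Section \ref{SecApp} describes related problems. Section \ref{SecMain} states the results, and Section \ref{SecProof} proves the tail approximation. The supplemental material at the end contains all the remaining proofs.

\section{Connections and Applications}\label{SecApp}

\paragraph{Connection to a Liouville equation.}
The limiting shape is a probability density $\rho$ for which $\log\rho+|\cdot|^\alpha*\rho$ is constant. For $\alpha<2$, this is an integral form of $(-\Delta)^{(d+\alpha)/2}\log\rho=\mathrm{const}\times\rho$. We need the relevant solution to be unique and nondegenerate. Uniqueness for $\alpha\ge1$ belongs to the theory of displacement convexity \cite{McC97}. For $d=1$ and $\alpha<1$, both properties were proved by Lanz and Lenzmann \cite{LL25}, who list higher dimensions as a further question. Proposition \ref{PropShape} proves both, for minimizers of the free energy, for all $d$ and $\alpha$.

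\paragraph{Applications.}
For the equation $(e^{-\sigma\xi}v')'=0$ on an interval $T$, the flux is the increment of $v$ divided by $I$. Thus $I$ is the total resistance of a conductor, or of a column of porous material, and \eqref{tail} is the probability of an exceptionally small flow. In spatial statistics, $I$ is the conditional mean count of a log-Gaussian Cox process. In finance, it is the integrated variance in a stationary log-normal volatility model, and a continuous version of a sum of dependent log-normal variables \cite{AR08}. The exponential covariance is common in all three settings, and it has $\alpha=1$.

\section{Main results}\label{SecMain}

\subsection{The theorems}\label{SecThm}

We impose the following conditions.
\begin{itemize}
\item[A1] $\xi$ is a centered stationary Gaussian field on $\Real^d$ with continuous paths, $C(0)=1$, and $C(t)<1$ for $t\ne0$.
\item[A2] $1-C(t)\sim g(|t|)$ as $t\to0$, where $g$ is regularly varying at zero with index $\alpha\in(0,2]$.
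\item[A3] $T$ is compact, its Lebesgue measure $|T|$ is positive, and $|\partial T|=0$.
\end{itemize}
Without loss of generality, $g$ is an increasing continuous bijection of $(0,\infty)$. A linear change of variable covers the case $1-C(t)\sim g(|At|)$ with an invertible matrix $A$.

We write $\sim$ when a ratio tends to one. The letters $c$ and $M$ denote positive constants that do not depend on $b$ and may change from line to line. The word density means probability density. We put
\[
\langle f,\mu\rangle=\int f\mu,\qquad f[\mu]=\iint f(s-t)\mu(s)\mu(t)\,dsdt,
\]
and also $\Ent(\mu)=\int\mu\log\mu$ and $H(\mu|\mu_0)=\int\mu\log(\mu/\mu_0)$.

Let $W(s)=|s|^\alpha$. For densities with $W[\mu]<\infty$, define the free energy
\[
\F(\mu)\triangleq\Ent(\mu)+\tfrac12W[\mu].
\]

\begin{proposition}\label{PropShape}
Let $d\ge1$ and $0<\alpha\le2$.
\begin{itemize}
\item[(i)] Up to translation, $\F$ has exactly one minimizer $\rho$. It can be taken radial, and then $\rho=e^{-U}/\Z$, where $U=W*\rho$ and $\Z=\int e^{-U}$. Moreover, $W[\rho]=2d/\alpha$.
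\item[(ii)] On the functions of mean zero in $L^2(\rho)$, let $\K f=-W*(f\rho)+\mathrm{const}$, where the constant makes the mean zero. The operator $\K$ is nonnegative and of trace class. Its eigenvalues satisfy $1=\lambda_1=\dots=\lambda_d>\lambda_{d+1}\ge\dots\ge0$, and the eigenspace of $1$ is spanned by $\partial_1U,\dots,\partial_dU$.
\end{itemize}
\end{proposition}

The constant in our approximation depends only on $d$ and $\alpha$. It is
\[
D\triangleq\frac{\kappa^{d/2}}{(2\pi)^{(d+1)/2}}\prod_{j>d}(1-\lambda_j)^{-1/2},\qquad\kappa\triangleq\int(\partial_1U)^2\rho .
\]
For large $b$, the height $u$ and the width $\ell$ of the peak are defined by
\begin{equation}\label{uDef}
\sigma u\,g(\ell)=1,\qquad\Z\,\ell^de^{\sigma u}=b,
\end{equation}
where we take the solution with the largest $u$. Then $u\sim\sigma^{-1}\log b$. Lastly, let $\mathcal H$ be the reproducing kernel Hilbert space of $C$, and define the cost
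\[
J(b)\triangleq\inf\Big\{\tfrac12\|h\|_{\mathcal H}^2:\int_Te^{\sigma h(t)}dt\ge b\Big\}.
\]

\begin{theorem}\label{ThmMain}
Under conditions A1--A3, as $b\to\infty$,
\[
P(I>b)\sim D\,|T|\,\sigma^{-d/2}\,u^{d/2-1}\,\ell^{-d}\,e^{-J(b)} .
\]
Furthermore, $J(b)=\frac{u^2}2-\frac{du}{\alpha\sigma}+o(u)$.
\end{theorem}

One more term in the expansion of $C$ makes the approximation explicit.

\begin{theorem}\label{ThmExplicit}
Suppose that A1 and A3 hold and that
\[
1-C(t)=a|t|^\alpha+q(t)+o(|t|^{2\alpha})\quad\mbox{as }t\to0,
\]
where $a>0$, $0<\alpha\le2$, and $q$ is continuous and homogeneous of degree $2\alpha$, possibly zero. Let $u$ be the large solution of $\Z(a\sigma u)^{-d/\alpha}e^{\sigma u}=b$. Then
\[
P(I>b)\sim D\,|T|\,\frac{(a\sigma)^{d/\alpha}}{\sigma^{d/2}}\,u^{\frac d\alpha+\frac d2-1}
\exp\Big\{-\frac{u^2}2+\frac{du}{\alpha\sigma}-\frac{q[\rho]}{2a^2\sigma^2}\Big\}.
\]
\end{theorem}

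\begin{remark}
Theorem \ref{ThmExplicit} covers the covariances $e^{-|t|^\alpha}$ and the Mat\'ern covariances of smoothness at most $1/2$. If $q$ has degree $\alpha'\in(\alpha,2\alpha)$ and $q[\rho]\ne0$, the same proof produces a term of order $u^{2-\alpha'/\alpha}$ in $J(b)$. Hence no formula involving only the leading term of $1-C$ can be sharp under A2. This is why Theorem \ref{ThmMain} is stated in terms of $J(b)$.
\end{remark}

\begin{remark}\label{RemOU}
Let $d=1$ and $C(t)=e^{-|t|}$. The equation $U''=2\rho$ gives $\rho(s)=\frac14\cosh^{-2}(s/2)$, $\Z=1$ and $\kappa=1/3$. The eigenfunctions of $\K$ are the Legendre polynomials in $\tanh(s/2)$, and $\lambda_j=2/(j(j+1))$. Thus $\prod_{j>1}(1-\lambda_j)=1/3$, and
\[
P(I>b)\sim\frac{|T|}{2\pi}\sqrt{\sigma u}\,\exp\Big\{-\frac{u^2}2+\frac u\sigma+\frac{\pi^2}{6\sigma^2}\Big\},\qquad\frac{e^{\sigma u}}{\sigma u}=b .
\]
\end{remark}

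\begin{remark}
For $\alpha=2$, the density $\rho$ is normal and $\lambda_j=0$ for $j>d$. If $d=1$ and $C(t)=1-t^2/2+At^4/24+o(t^4)$, Theorem \ref{ThmExplicit} reduces to $\frac{|T|}{2\pi}\exp\{-\frac{u_0^2}2+\frac{2A-1}{8\sigma^2}\}$, where $\sqrt{2\pi/(\sigma u_0)}\,e^{\sigma u_0}=b$. This agrees with Theorem 1 of \cite{Liu12}.
\end{remark}

We next describe the conditional law. The notation introduced for this purpose is used in all the proofs. Put $n=u/\sigma$ and $\omega(s)=(\tanh s_1,\dots,\tanh s_d)$. The \emph{center} $m(\mu)$ of a density $\mu$ is the unique root of $\int\omega(s-m)\mu(s)ds=0$. The \emph{location} $\tau$ of the peak is the unique root of
\[
\int_T\omega\big((t-\tau)/\ell\big)e^{\sigma\xi(t)}dt=0 .
\]
It lies in the smallest coordinate box containing $T$. Let $T^+$ be the set of points within distance one of that box. Fix a cube $\B$, centered at the origin, that contains $T-x$ for all $x\in T^+$. Define
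\[
\B_\ell=\B/\ell,\qquad\gamma_\ell(s)=\frac{1-C(\ell s)}{g(\ell)},\qquad\F_\ell(\mu)=\Ent(\mu)+\tfrac12\gamma_\ell[\mu].
\]
Let $\rho_\ell$ be a minimizer of $\F_\ell$ among the even densities on $\B_\ell$, and put
\[
U_\ell=\gamma_\ell*\rho_\ell,\qquad\Z_\ell=\int_{\B_\ell}e^{-U_\ell},\qquad\delta_\ell=\log(\Z/\Z_\ell).
\]
The amplitude of a peak at the origin is $Z=\int\xi(\ell s)\rho_\ell(s)ds$. With $v=\Var Z$ and $k(t)=\Cov(\xi(t),Z)$, we have
\begin{equation}\label{decomp}
\xi=Zk/v+\xi^\perp,\qquad\xi^\perp\mbox{ independent of }Z .
\end{equation}
Let $G(s)=\sqrt{\sigma u}\,\xi^\perp(\ell s)$ and $\beta=\int\rho(s)\cosh^{-2}(s_1)ds$. We need two functionals of $\xi^\perp$:
\[
V_\ell=\frac12\int G^2\rho_\ell,\qquad L_\ell=\frac1\beta\int\omega\,G\rho_\ell .
\]

\begin{theorem}\label{ThmCond}
Assume A1--A3. For large $b$, weighting the law of $\xi^\perp$ by $\exp\{V_\ell-|L_\ell|^2/2\}$ and normalizing gives a centered Gaussian law. Let $\xi^*$ have this law, let $x$ be uniform on $T$, and let $\mathcal E$ be standard exponential, all three independent. Put $z=(n\delta_\ell-V_\ell(\xi^*)+\mathcal E)/u$. Then the total variation distance between the law of
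\[
(u+z/v)\,k(t-x)+\xi^*(t-x),\qquad t\in T,
\]
and the law of $(\xi(t))_{t\in T}$ given $I>b$ tends to zero.

Moreover, given $I>b$, the pair $(\tau,n\log(I/b))$ converges in law to $(x,\mathcal E)$. The density $s\mapsto\ell^dI^{-1}e^{\sigma\xi(\tau+\ell s)}1_T(\tau+\ell s)$ converges in $L^1$ to $\rho$, in conditional probability.
\end{theorem}

\subsection{Intuition and heuristic calculations}\label{SecHeu}

This subsection is informal and is not used in the proofs.

\paragraph{The most probable shape.}
By the Gibbs variational formula, $I>b$ if and only if $\sigma\langle\xi,\mu\rangle>\log b+\Ent(\mu)$ for some density $\mu$ on $T$. Take for $\mu$ a fixed density $\tilde\mu$ shrunk by the factor $\ell$. Then $\langle\xi,\mu\rangle$ has variance about $1-W[\tilde\mu]/(\sigma u)$, and the logarithm of the probability of the inequality is about
\[
-u^2/2-n\{\log\Z+\F(\tilde\mu)\}.
\]
The best choice of $\tilde\mu$ is $\rho$. The conditional mean $uC(t)$ would instead suggest a shape proportional to $e^{-|s|^\alpha}$, which is correct only for $\alpha=2$. In Remark \ref{RemOU}, that guess underestimates the probability by the factor $\exp\{(1-\log2+o(1))u/\sigma\}$.

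\paragraph{The prefactor.}
The remainder of the field perturbs the shape by $O(n^{-1/2})$ and thus changes $\log I$ by $O(1/n)$. Such a change in the threshold multiplies the probability by a factor of order one. The $j$th mode of the remainder contributes $(1-\lambda_j)^{-1/2}$, except for the $d$ modes that merely move the peak. They move it by about $\ell/\sqrt n$, so there are about $|T|(\sqrt n/\ell)^d$ distinguishable locations. Integration over the height gives the factor $1/u$.

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

Let $w\ge0$ be continuous with compact support and $\int w>0$. For $x\in\Real^d$ define
\[
p(x)=E\big[w\big(\sqrt n(\tau-x)/\ell\big);\,I>b\big].
\]
For large $b$, $p$ vanishes outside $T^+$. Fubini's theorem gives
\begin{equation}\label{Fub}
P(I>b)\int w=(\sqrt n/\ell)^d\int_{T^+}p(x)\,dx .
\end{equation}
Put
\begin{equation}\label{JDef}
\J\triangleq\frac{u^2}2+n\{\log\Z+\F_\ell(\rho_\ell)\}.
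\end{equation}
In Section \ref{SecLocal} we show that $ue^{\J}p(x)$ is uniformly bounded, that it tends to $D\int w$ in the interior of $T$, and that it tends to zero outside $T$. Since $|\partial T|=0$, dominated convergence in \eqref{Fub} gives
\begin{equation}\label{mainJ}
P(I>b)\sim D|T|(\sqrt n/\ell)^du^{-1}e^{-\J}.
\end{equation}
Section \ref{SecCost} identifies $\J$ with $J(b)$, and this completes the proof.

We use the following form of the Gaussian isoperimetric inequality \cite{Bor75,Led96}.

\begin{lemma}[Borell]\label{LemBorell}
Let $X$ be a centered Gaussian element of a separable Banach space, with Cameron--Martin norm $\|\cdot\|_X$. If $\mathcal A$ is closed and $P(X\in\mathcal A)\ge1/2$, then $r=\min\{\|h\|_X:X-h\in\mathcal A\}$ satisfies $P(r>t)\le e^{-t^2/2}$ for all $t\ge0$.
\end{lemma}

\subsection{Localization}

We set $\gamma_0=W$, $\B_0=\Real^d$ and $\F_0=\F$. Let $Y$ be the centered Gaussian field with $E(Y(s)-Y(t))^2=2W(s-t)$, defined up to an additive constant. For a signed measure $\nu$ of total mass zero, put $\|\nu\|_\ell^2\triangleq-\gamma_\ell[\nu]$. This is the variance of $\langle\sqrt{\sigma u}\,\xi(\ell\,\cdot),\nu\rangle$ if $\ell>0$, and of $\langle Y,\nu\rangle$ if $\ell=0$. The next two lemmas and the proposition are proved in the supplemental material.

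\begin{lemma}\label{LemBasic}
The following hold uniformly over small $\ell\ge0$.
\begin{itemize}
\item[(i)] $\gamma_\ell(s+t)\le2\gamma_\ell(s)+2\gamma_\ell(t)$ and $\gamma_\ell(s)\le M(1+|s|^2)$. On $\B_\ell$, $\gamma_\ell(s)\ge c|s|^{\alpha/2}-M$. As $\ell\to0$, $\gamma_\ell\to W$ locally uniformly.
\item[(ii)] If $\mu$ is a density on $\B_\ell$ with $|\langle\omega,\mu\rangle|\le1/4$, then $\gamma_\ell*\mu\ge c\gamma_\ell-M$ on $\B_\ell$, and $\F_\ell(\mu)\ge c\langle\gamma_\ell,\mu\rangle-M$.
\item[(iii)] Let $\ell_j\to0$, where $\ell_j=0$ is allowed. Let $\mu_j$ be as in (ii), with $\F_{\ell_j}(\mu_j)$ bounded above. Along a subsequence, $\mu_j$ converges weakly to a density $\mu$ with $\Ent(\mu)\le\liminf\Ent(\mu_j)$ and $W[\mu]\le\liminf\gamma_{\ell_j}[\mu_j]$.
\item[(iv)] If $\mu_0$ minimizes $\F$, or if $\mu_0=\rho_\ell$, then $\mu_0$ is proportional to $e^{-\gamma_\ell*\mu_0}$ on $\B_\ell$, with $\ell=0$ in the first case. For all densities $\mu$ on $\B_\ell$ with $\gamma_\ell[\mu]<\infty$,
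\begin{equation}\label{FH}
\F_\ell(\mu)-\F_\ell(\mu_0)=H(\mu|\mu_0)-\tfrac12\|\mu-\mu_0\|_\ell^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{lemma}\label{LemRho}
On $\B_\ell$ we have $c\gamma_\ell-M\le U_\ell\le2\gamma_\ell+M$ and
\[
\rho_\ell\le Me^{-c\gamma_\ell}\le Me^{-c|s|^{\alpha/2}}.
\]
As $\ell\to0$, $\F_\ell(\rho_\ell)\to\F(\rho)$, $\Z_\ell\to\Z$, and $(U_\ell,\rho_\ell)\to(U,\rho)$ locally uniformly.
\end{lemma}

The main estimate says that, once the center is fixed, the entropy term in \eqref{FH} dominates the quadratic term with room to spare.

\begin{proposition}\label{PropCoer}
There are $\theta\in(0,1)$ and $\eta>0$ such that, for all small $\ell>0$ and all densities $\mu$ on $\B_\ell$ with $|\langle\omega,\mu\rangle|\le\eta$,
\[
\|\mu-\rho_\ell\|_\ell\le\sqrt{2\theta H(\mu|\rho_\ell)}+M|\langle\omega,\mu\rangle| .
\]
\end{proposition}

\subsection{Approximation for $p(x)$}\label{SecLocal}

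Fix $x\in T^+$ and let $S=(T-x)/\ell\subset\B_\ell$. By stationarity we may move $x$ to the origin. Then
\[
I=\ell^d\int_Se^{\sigma\xi(\ell s)}ds,\qquad(\tau-x)/\ell=m(\mu),
\]
where $\mu$ is the density on $S$ proportional to $e^{\sigma\xi(\ell s)}$. There are three steps.
\begin{enumerate}
\item[Step 1] We write the event $\{I>b\}$ as an inequality for the amplitude.
\item[Step 2] We construct a dominating function.
\item[Step 3] We pass to the limit and evaluate the integral.
\end{enumerate}

\subsubsection{Step 1: the event $\{I>b\}$}

The definitions give $\sigma u\,k(\ell s)=\sigma u-U_\ell(s)$ and $v=1-\gamma_\ell[\rho_\ell]/(\sigma u)\to1$. In \eqref{decomp}, write $Z=uv+z$. We obtain
\begin{equation}\label{expansion}
\sigma\xi(\ell s)=\sigma u-U_\ell(s)+\sigma z+f(s),\qquad f=\frac{G+z\chi}{\sqrt n},\qquad\chi=\frac{\gamma_\ell[\rho_\ell]-U_\ell}{\sqrt n\,\sigma v}.
\end{equation}
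Both $G$ and $\chi$ have mean zero under $\rho_\ell$, and $|\chi|\le Mn^{-1/2}(1+U_\ell)$. Put
\[
\Psi=\log\int_Se^f\rho_\ell,\qquad R=uz-n\delta_\ell .
\]
Then $\mu=e^{f-\Psi}\rho_\ell1_S$, and \eqref{uDef} gives the exact identity
\begin{equation}\label{event}
n\log(I/b)=R+n\Psi .
\end{equation}
Let $\varphi_v$ be the $N(0,v)$ density. Since $\F_\ell(\rho_\ell)=-\log\Z_\ell-\frac12\gamma_\ell[\rho_\ell]$, we have $\J=u^2v/2+n\delta_\ell$. Hence $\varphi_v(uv+z)=e^{-\J-R}\varphi_v(z)$. Changing the variable from $Z$ to $R$ yields
\begin{equation}\label{intt}
ue^{\J}p(x)=E\int_\Real\Xi\,dR,\qquad\Xi\triangleq\varphi_v(z)\,e^{-R}\,w\big(\sqrt n\,m(\mu)\big)\,1\{R+n\Psi>0\},
\end{equation}
where the expectation is over $\xi^\perp$.

\subsubsection{Step 2: a dominating function}

For $\nu$ of total mass zero, the independence in \eqref{decomp} gives
\begin{equation}\label{Pyth}
\|\nu\|_\ell^2=\Var\langle G,\nu\rangle+v\langle\chi,\nu\rangle^2 .
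\end{equation}
Taking for $\nu$ a unit mass at $s$ minus $\rho_\ell$ shows that $\Var\,G(s)\le2U_\ell(s)$. Therefore, by Lemma \ref{LemRho},
\begin{equation}\label{expmom}
E\int e^{|G|/2}\rho_\ell\le2\int e^{U_\ell/4}\rho_\ell\le M .
\end{equation}
Let $\mathcal A$ be the set of $\phi\in C(\B_\ell)$ with $\langle\phi,\rho_\ell\rangle=0$ and $\int e^{|\phi|/2}\rho_\ell\le M_0$. For a large constant $M_0$, $P(G\in\mathcal A)\ge1/2$. By Lemma \ref{LemBorell}, we can write
\[
G=\phi+h,\qquad\phi\in\mathcal A,\qquad\|h\|_G=r,\qquad P(r>t)\le e^{-t^2/2}.
\]
By \eqref{Pyth} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\langle h+z\chi,\nu\rangle\le\hat r\,\|\nu\|_\ell,\qquad\hat r^2\triangleq r^2+z^2/v .
\end{equation}

Suppose that $\Xi\ne0$. Since $\tanh$ is $1$-Lipschitz, $|\langle\omega,\mu\rangle|\le|m(\mu)|\le Mn^{-1/2}$, so Proposition \ref{PropCoer} applies. Write $H=H(\mu|\rho_\ell)$. Then $\Psi=\langle f,\mu\rangle-H$, that is,
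\[
n\Psi=\sqrt n\,\langle\phi,\mu\rangle+\sqrt n\,\langle h+z\chi,\mu-\rho_\ell\rangle-nH .
\]
We use the entropy inequality
\begin{equation}\label{entineq}
\langle F,\mu\rangle\le H(\mu|\rho_\ell)+\log\int e^F\rho_\ell
\end{equation}
with $F=\phi/(\varepsilon\sqrt n)$, where $0<\varepsilon<1-\theta$ is fixed. As $\phi\in\mathcal A$, the last term is at most $M/n$ for large $n$. Thus $\sqrt n\langle\phi,\mu\rangle\le\varepsilon nH+M$. Together with \eqref{CS} and Proposition \ref{PropCoer}, this gives
\begin{align*}
n\Psi&\le\hat r\big(\sqrt{2\theta nH}+M\big)-(1-\varepsilon)nH+M\\
&\le\frac{\theta\hat r^2}{2(1-\varepsilon)}+M\hat r+M\ \le\ \frac{\theta'}2\hat r^2+M_1
\end{align*}
for some constants $\theta'<1$ and $M_1>0$.

Put $A=\theta'r^2/2+M_1$. The inequality $R+n\Psi>0$ now forces $z^2/(2v)\ge-(R+A)/\theta'$. Inserting this into $\varphi_v(z)$, we obtain
\begin{equation}\label{dom}
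\Xi\le Me^A\,\Upsilon(R+A),\qquad\Upsilon(y)\triangleq\min\{e^{-y},e^{(1/\theta'-1)y}\}.
\end{equation}
The function $\Upsilon$ is integrable. Since $\theta'<1$, some moment of $e^A$ of order greater than one is bounded. Hence \eqref{intt} is bounded uniformly in $x$ and $b$. Also,
\begin{equation}\label{tight}
E\int_{|R|>K}\Xi\,dR\le M\int_{|y|>K/2}\Upsilon(y)dy+ME[e^A;A>K/2],
\end{equation}
and the right-hand side tends to zero as $K\to\infty$, uniformly in $b$.

\subsubsection{Step 3: evaluation of the integral in (\ref{intt})}

Fix $R$. Then $z=(R+n\delta_\ell)/u\to0$, and \eqref{expmom} remains true with $G+z\chi$ in place of $G$, up to the value of $M$. In particular, $\int e^{2|f|}\rho_\ell=O_p(1)$.

If $x\notin T$, then $\int_S\rho_\ell\to0$. By the Cauchy--Schwarz inequality, $\Psi\to-\infty$ in probability, so $E\Xi\to0$. Since $\Xi\le Me^{-R}$, bounded convergence and \eqref{tight} show that \eqref{intt} tends to zero.

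Now let $x$ be an interior point of $T$. Lemma \ref{LemRho} and the bound $n\le M\ell^{-3}$ show that $\int_{S^c}\rho_\ell$ is smaller than every power of $1/n$. Taylor's formula then gives, uniformly over functions $|\psi|\le1$,
\begin{equation}\label{Taylor}
\int_S\psi e^f\rho_\ell=\int\psi\,(1+f+f^2/2)\rho_\ell+O_p(n^{-3/2}).
\end{equation}
The choice $\psi=1$ gives $n\Psi=V_\ell+o_p(1)$. Since $\rho_\ell$ is even, the choice $\psi(s)=\tanh(s_i-y/\sqrt n)$ gives
\[
\sqrt n\int_S\psi e^f\rho_\ell=\beta(L_{\ell,i}-y)+o_p(1),
\]
uniformly for bounded $y$. The left-hand side decreases in $y$ and vanishes at $y=\sqrt n\,m_i(\mu)$, and $L_\ell=O_p(1)$. Therefore
\begin{equation}\label{op}
\big(n\Psi,\sqrt n\,m(\mu)\big)=(V_\ell,L_\ell)+o_p(1).
\end{equation}

The Gaussian element $\sqrt{\rho_\ell}\,G$ of $L^2(\Real^d)$ has covariance kernel
\[
\sqrt{\rho_\ell(s)\rho_\ell(t)}\,\big\{U_\ell(s)+U_\ell(t)-\gamma_\ell(s-t)-\gamma_\ell[\rho_\ell]-v\chi(s)\chi(t)\big\}.
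\]
Normalize $Y$ by $\langle Y,\rho\rangle=0$. By Lemmas \ref{LemBasic} and \ref{LemRho} and dominated convergence, this kernel converges in $L^2$ to the covariance kernel of $\sqrt\rho\,Y$, and the traces converge as well. So the covariance operators converge in trace norm, and $\sqrt{\rho_\ell}\,G\to\sqrt\rho\,Y$ in law. Consequently, $(V_\ell,L_\ell)$ converges in law to
\[
(V,L)=\Big(\frac12\int Y^2\rho,\ \frac1\beta\int\omega Y\rho\Big).
\]
Define $\Xi^*=(2\pi)^{-1/2}e^{-R}w(L_\ell)1\{R+V_\ell>0\}$. For almost every $R$, \eqref{op} gives
\begin{equation}\label{XiStar}
E|\Xi-\Xi^*|\to0,\qquad E\Xi\to(2\pi)^{-1/2}e^{-R}E[w(L);V>-R].
\end{equation}
By bounded convergence and \eqref{tight}, $ue^{\J}p(x)\to(2\pi)^{-1/2}E[e^Vw(L)]$.

It remains to compute this expectation. The covariance operator of $Y$ in $L^2(\rho)$ is $\K$. Thus $Y=\sum_j\sqrt{\lambda_j}\zeta_je_j$, where the $\zeta_j$ are independent standard normal variables and the $e_j$ are orthonormal eigenfunctions, with $e_j=\partial_jU/\sqrt\kappa$ for $j\le d$. Integration by parts gives
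\begin{equation}\label{ibp}
\int\omega_i\,\partial_jU\,\rho=\int\partial_j\omega_i\,\rho=\beta\,1\{i=j\}.
\end{equation}
Hence $V=\frac12\sum_j\lambda_j\zeta_j^2$, and $L$ is $\kappa^{-1/2}(\zeta_1,\dots,\zeta_d)$ plus a function of $(\zeta_j)_{j>d}$. The factor $e^V$ cancels the exponential in the density of $(\zeta_1,\dots,\zeta_d)$. Integrating these variables first, we get, for every measurable $w\ge0$,
\begin{equation}\label{const}
(2\pi)^{-1/2}E[e^Vw(L)]=\frac{\kappa^{d/2}}{(2\pi)^{(d+1)/2}}\prod_{j>d}(1-\lambda_j)^{-1/2}\int w=D\int w .
\end{equation}
This proves \eqref{mainJ}.

\subsection{The approximation of $J(b)$}\label{SecCost}

Let $h\in\mathcal H$ satisfy $\int_Te^{\sigma h}\ge b$, and let $\mu$ be the density on $T$ proportional to $e^{\sigma h}$. Then
\[
n\log b\le u\langle h,\mu\rangle-n\Ent(\mu)\le\tfrac12\|h\|_{\mathcal H}^2+\tfrac12u^2C[\mu]-n\Ent(\mu).
\]
Choose $x\in T^+$ so that $\tilde\mu(s)=\ell^d\mu(x+\ell s)$ has center zero. By \eqref{uDef}, the last display is equivalent to
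\[
\tfrac12\|h\|_{\mathcal H}^2\ge u^2/2+n\{\log\Z+\F_\ell(\tilde\mu)\}.
\]
Proposition \ref{PropCoer} and \eqref{FH} give $\F_\ell(\tilde\mu)\ge\F_\ell(\rho_\ell)$. Hence $J(b)\ge\J$.

Conversely, fix an interior point $x$ of $T$, and take $h(t)=(u+z/v)k(t-x)$ with $\sigma z=\delta_\ell+n^{-2}$. This is \eqref{expansion} with $G=0$ and $R=1/n$. Jensen's inequality gives $\int e^f\rho_\ell\ge1$, and the part of this integral outside $S$ is $o(n^{-2})$. So $\Psi\ge-o(n^{-2})$, and \eqref{event} shows that $\int_Te^{\sigma h}>b$. Since $\|k\|_{\mathcal H}^2=v$,
\[
J(b)\le\frac{u^2v}2+uz+\frac{z^2}{2v}=\J+o(1).
\]
Thus $J(b)=\J+o(1)$. Finally, $\log\Z+\F(\rho)=-\frac12W[\rho]=-d/\alpha$, so that
\begin{equation}\label{Jfinal}
J(b)=\frac{u^2}2-\frac{du}{\alpha\sigma}+n\{\F_\ell(\rho_\ell)-\F(\rho)\}+o(1).
\end{equation}
The third term is $o(u)$ by Lemma \ref{LemRho}. Theorem \ref{ThmMain} is proved.

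\newpage
\appendix
\centerline{\bf\LARGE Supplemental Material}
\bigskip

\noindent The supporting results are proved in the following logical order: Lemma \ref{LemBasic}, Proposition \ref{PropShape}, Lemma \ref{LemRho}, Proposition \ref{PropCoer}.

\section{Proofs of Theorems \ref{ThmExplicit} and \ref{ThmCond}}

\begin{proof}[Proof of Theorem \ref{ThmExplicit}]
Take $g(r)=ar^\alpha$. Then $\gamma_\ell=W+a^{-1}\ell^\alpha q_\ell$, where $q_\ell\to q$ pointwise and $|q_\ell(s)|\le M|s|^{2\alpha}$. Also, $na^{-1}\ell^\alpha=(a\sigma)^{-2}$. Since $\F(\rho_\ell)\ge\F(\rho)$,
\[
n\{\F_\ell(\rho_\ell)-\F(\rho)\}\ge\frac{q_\ell[\rho_\ell]}{2a^2\sigma^2}\to\frac{q[\rho]}{2a^2\sigma^2},
\]
by Lemma \ref{LemRho} and dominated convergence. For the reverse bound, insert into $\F_\ell$ the normalized restriction of $\rho$ to $\B_\ell$. The restriction changes $\F$ by less than any power of $\ell$, so the upper bound has the same limit. Now apply Theorem \ref{ThmMain} and \eqref{Jfinal}.
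\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCond}]
Let $\Sigma_\ell$ be the covariance operator of $X_\ell=\sqrt{\rho_\ell}\,G$. We have $V_\ell-|L_\ell|^2/2=\frac12\langle X_\ell,Q_\ell X_\ell\rangle$, where $Q_\ell$ converges in operator norm. By Step 3, the operators $\Sigma_\ell^{1/2}Q_\ell\Sigma_\ell^{1/2}$ are bounded in trace norm and converge in operator norm. All eigenvalues of the limit are less than one, because $Ee^{V-|L|^2/2}<\infty$ by \eqref{const}. The determinant formula for Gaussian quadratic forms then shows that
\begin{equation}\label{UI}
\mbox{some moment of $e^{V_\ell-|L_\ell|^2/2}$ of order greater than one is bounded.}
\end{equation}
In particular, the weighted law exists and is centered Gaussian.

Let $w_0$ be the standard normal density on $\Real^d$. Choose $0\le w\le w_0$, continuous with compact support, such that $\int w\ge1-\varepsilon$. On pairs $(x,\xi|_T)$ consider the measure
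\[
\Lambda_w=\frac{(\sqrt n/\ell)^d}{P(I>b)}\,w\big(\sqrt n(\tau-x)/\ell\big)1\{I>b\}\,dx\,dP .
\]
Its second marginal is $(\int w)\,P(\,\cdot\mid I>b)$. By Step 1 and \eqref{mainJ}, it is the image of $(1+o(1))(D|T|)^{-1}\,\Xi\,dx\,dP\,dR$ under the map
\[
(x,\xi^\perp,R)\mapsto\big(x,\ (u+z/v)k(\cdot-x)+\xi^\perp(\cdot-x)\big).
\]
Let $\Lambda_w^*$ be the image of $(D|T|)^{-1}1_T(x)\,\Xi^*\,dx\,dP\,dR$ under the same map. By \eqref{UI}, the part of $E\int\Xi^*dR$ with $|R|>K$ is uniformly small for large $K$. Together with \eqref{tight}, \eqref{XiStar} and dominated convergence in $x$, this shows that $\Lambda_w-\Lambda_w^*\to0$ in total variation.

Define $\Lambda_{w_0}^*$ in the same way. By \eqref{UI} and \eqref{const}, its mass tends to one, and the positive measure $\Lambda_{w_0}^*-\Lambda_w^*$ has mass at most $\varepsilon+o(1)$. For the window $w_0$, the function $\Xi^*$ is a constant multiple of
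\[
e^{V_\ell-|L_\ell|^2/2}\times e^{-(R+V_\ell)}1\{R+V_\ell>0\}.
\]
So the normalized second marginal of $\Lambda_{w_0}^*$ is the law in the theorem, with $\mathcal E=R+V_\ell$. Letting $\varepsilon\to0$ proves the first assertion.

Under the normalized measure $\Lambda_w^*$, the variable $x$ is uniform on $T$, and $R+V_\ell$ is an independent standard exponential variable. The $o_p(1)$ estimates of Step 3 remain valid under this measure, since $R$ is tight and $\Xi^*\le Me^{-R}$. By \eqref{event} and \eqref{op}, $n\log(I/b)=R+V_\ell+o_p(1)$ and $(\tau-x)/\ell\to0$. By \eqref{Taylor}, $\mu\to\rho$ in $L^1$. These statements pass to $\Lambda_w$, and the remaining assertions follow.
\end{proof}

\section{Proofs of Propositions}

\begin{proof}[Proof of Proposition \ref{PropShape}]
\emph{Existence and symmetry.} Every density has a translate with center zero. Lemma \ref{LemBasic}(ii) and (iii), with $\ell=0$, therefore give a minimizer.

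Symmetric decreasing rearrangement preserves $\Ent$. By the Riesz inequality, it does not decrease $\phi[\mu]$ when $\phi\ge0$ is radial and nonincreasing. If $\phi$ is strictly decreasing, the increase is strict unless $\mu$ is a translate of its rearrangement \cite[Theorems 3.7 and 3.9]{LiebLoss}. Write $W=(W-1+e^{-W})+(1-e^{-W})$. The first term is a mixture of indicators of complements of balls, and the strict inequality applies to $e^{-W}$. It follows that every minimizer is a translate of a radial one.

Let $\rho$ be a radial minimizer. By Lemma \ref{LemBasic}, $\rho=e^{-U}/\Z\le Me^{-cW}$. Since $\nabla W$ is locally integrable and grows at most linearly, induction shows that $\rho$ is a Schwartz function. Dilating $\rho$ by a factor $t$ changes $\F$ by $-d\log t+\frac12(t^\alpha-1)W[\rho]$. Hence $W[\rho]=2d/\alpha$.

The operator $\K$ is the covariance operator of $Y-\langle Y,\rho\rangle$ in $L^2(\rho)$. It is thus nonnegative and of trace class. Also,
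\[
\K\partial_iU=W*\partial_i\rho=\partial_iU .
\]
Below, $(\cdot,\cdot)$ is the inner product of $L^2(\rho)$, so that $(f,\K f)=\|f\rho\|_0^2$.

\medskip\noindent\emph{The case $d=1$.} Integrate $\rho'=-U'\rho$ over $(x,\infty)$. The contribution of pairs of points that both exceed $x$ vanishes by antisymmetry, and so
\[
\rho(x)=\iint_{s<x<t}\alpha(t-s)^{\alpha-1}\rho(s)\rho(t)\,dsdt .
\]
Let $\overline\phi(s,t)$ be the average of $\phi$ over $[s,t]$, and let $\Pi$ be the measure with density $\alpha(t-s)^\alpha\rho(s)\rho(t)1\{s<t\}$. Then $\int\phi\rho=\int\overline\phi\,d\Pi$ for every $\phi\in L^1(\rho)$. Let $\Theta$ be an increasing diffeomorphism of $\Real$ that maps $\rho$ to a density $\mu$ with finite free energy. Changing variables gives
\begin{equation}\label{transport}
\F(\mu)-\F(\rho)=-\int\rho\log\Theta'+\frac1\alpha\int\big\{(\overline{\Theta'})^\alpha-1\big\}d\Pi .
\end{equation}
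By Jensen's inequality, the right-hand side is at least
\[
\int\Big\{\frac{(\overline{\Theta'})^\alpha-1}\alpha-\log\overline{\Theta'}\Big\}d\Pi .
\]
The integrand is nonnegative and vanishes only where $\overline{\Theta'}=1$. Any other minimizer is smooth and positive, so it is the image of $\rho$ under such a map $\Theta$. Then $\Theta'\equiv1$, which proves uniqueness.

For $f\in C_c^\infty$ with mean zero, define $y\in C_c^\infty$ by $f\rho=-(y\rho)'$. Take $\Theta(s)=s+\varepsilon y(s)$, so that $\mu=\rho(1+\varepsilon f+O(\varepsilon^2))$. Comparing the terms of order $\varepsilon^2$ in \eqref{FH} and \eqref{transport} gives
\[
(f,f)-(f,\K f)=\int(y')^2\rho+(\alpha-1)\int(\overline{y'})^2d\Pi\ge\min\{\alpha,1\}\int(y')^2\rho ,
\]
where we used Jensen's inequality again. For a general $f$ of mean zero, put $y(s)=-\rho(s)^{-1}\int_{-\infty}^sf\rho$. Approximation of $f$ in $L^2(\rho)$ makes $y$ converge locally uniformly, and $y'=yU'-f$ converge locally in $L^2$. So the inequality between the outer terms extends to all such $f$. Its right-hand side vanishes only when $y$ is constant, that is, when $f$ is a multiple of $U'$. This proves (ii).

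\medskip\noindent\emph{The case $d\ge2$: uniqueness.} Here $\Delta W=\alpha(\alpha+d-2)|s|^{\alpha-2}$ is positive, locally integrable and radially nonincreasing. Hence $\phi_r=1_{\{|s|<r\}}*\Delta W$ is positive, radial and nonincreasing. Let $\nu$ be a radial function with all absolute moments finite, and put $N_\nu(r)=\int_{|s|<r}\nu$. If $a_r$ is the area of the sphere of radius $r$, the divergence theorem gives the radial derivative
\[
(W*\nu)'(r)=a_r^{-1}\langle\phi_r,\nu\rangle .
\]
This is positive when $\nu$ is a density. When $\nu$ has total mass zero, integration by parts gives
\begin{equation}\label{radial}
(W*\nu)'(r)=\int_0^\infty N_\nu(t)\,\Gamma(r,dt),\qquad\|\nu\|_0^2=\iint N_\nu(r)N_\nu(t)\,\Gamma(r,dt)\,dr,
\end{equation}
where $\Gamma(r,dt)=-a_r^{-1}d\phi_r(t)$ is a nonnegative measure.

Let $\rho_1$ and $\rho_2$ be radial minimizers, with mass functions $N_1$ and $N_2$. Let $\rho_+$ and $\rho_-$ be the radial densities with mass functions $\max(N_1,N_2)$ and $\min(N_1,N_2)$. At almost every point, $(\rho_+,\rho_-)$ is a permutation of $(\rho_1,\rho_2)$. The two pairs therefore have the same sum and the same total entropy. Since $N_{\rho_+-\rho_-}=|N_1-N_2|$, \eqref{radial} gives $\|\rho_+-\rho_-\|_0\ge\|\rho_1-\rho_2\|_0$. The identity
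\[
W[\mu_1]+W[\mu_2]=\tfrac12W[\mu_1+\mu_2]-\tfrac12\|\mu_1-\mu_2\|_0^2
\]
then shows that $\F(\rho_+)+\F(\rho_-)\le\F(\rho_1)+\F(\rho_2)$. Thus $\rho_+$ and $\rho_-$ are minimizers, and $W[\rho_\pm]=2d/\alpha$. It follows that
\[
0=W[\rho_-]-W[\rho_+]=\int_0^\infty\big(W*(\rho_1+\rho_2)\big)'(r)\,|N_1(r)-N_2(r)|\,dr .
\]
The first factor is positive, so $\rho_1=\rho_2$.

\medskip\noindent\emph{The case $d\ge2$: the spectrum.} Fix a unit vector $e$, and let $t^*$ be the reflection of $t$ in $e^\perp$. On functions that are odd under this reflection, $\K$ acts on the half-space $\{t\cdot e>0\}$ through the positive kernel $W(s-t^*)-W(s-t)$. The eigenfunction $e\cdot\nabla U$ is positive there. By the Perron--Frobenius theorem, its eigenvalue $1$ is the largest one on odd functions and is simple. Suppose now that an eigenfunction has eigenvalue at least one and is orthogonal to all the $\partial_iU$. Its odd part vanishes for every $e$, so it is radial.

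It remains to prove that the largest eigenvalue $\lambda$ on radial functions is less than one. We may assume that $\lambda>0$. Let $\mathcal C$ be the closed cone of radial nonincreasing functions of mean zero. If $f\in\mathcal C$, then $N_{f\rho}\ge0$, and \eqref{radial} shows that $\K f\in\mathcal C$. The span of $\mathcal C$ is dense among radial functions of mean zero. So some $f_0\in\mathcal C$ has a nonzero projection $f$ on the eigenspace of $\lambda$. Then $f=\lim_j\lambda^{-j}\K^jf_0$ belongs to $\mathcal C$.

Put $\psi=d-s\cdot\nabla U$, so that $\psi\rho=\mathrm{div}(s\rho)$. The homogeneity of $W$ gives $W*(\psi\rho)=s\cdot\nabla U-\alpha U$. Hence $\K\psi=\psi+\alpha U+\mathrm{const}$. Taking the inner product with $f$, we obtain
\[
(1-\lambda)(\psi,f)=-\alpha(U,f).
\]
The right-hand side is positive, because $U$ is strictly increasing in $|s|$, while $f$ is nonincreasing, nonzero and of mean zero. Also $(\psi,f)\ge0$, because $\psi\rho$ has total mass zero and $N_{\psi\rho}(r)=ra_r\rho(r)>0$. Therefore $\lambda<1$.
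\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCoer}]
Write $H=H(\mu|\rho_\ell)$ and $\nu=\mu-\rho_\ell$. We may assume that $\|\nu\|_\ell>0$ and $H<\infty$.

\medskip\noindent\emph{A spectral bound.} By \eqref{ibp}, no nonzero combination of the $\partial_iU$ is orthogonal in $L^2(\rho)$ to all the $\omega_i$. By Proposition \ref{PropShape} and compactness, the compression of $\K$ to the orthogonal complement of the $\omega_i$ has norm less than one. The kernels $-\sqrt{\rho_\ell(s)}\gamma_\ell(s-t)\sqrt{\rho_\ell(t)}$ converge in $L^2$. The projections of $L^2(\Real^d)$ on the span of $\sqrt{\rho_\ell}$ and the $\omega_i\sqrt{\rho_\ell}$ converge in norm. So there is $\theta_1<1$ such that, for small $\ell$,
\begin{equation}\label{gap}
\|f\rho_\ell\|_\ell^2\le\theta_1\int f^2\rho_\ell\quad\mbox{whenever $f\perp1,\omega_1,\dots,\omega_d$ in $L^2(\rho_\ell)$.}
\end{equation}

\medskip\noindent\emph{Small entropy.} Let $h=-\gamma_\ell*\nu/\|\nu\|_\ell$. Then $\langle h,\nu\rangle=\|\nu\|_\ell$. By the Cauchy--Schwarz inequality, $|\langle h,\nu'\rangle|\le\|\nu'\|_\ell$ for every $\nu'$ of total mass zero. In particular, $|h(s)-h(0)|\le\sqrt{2\gamma_\ell(s)}$.

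Let $f=h-y_0-y\cdot\omega$ be the projection of $h$ on the orthogonal complement of $1,\omega_1,\dots,\omega_d$ in $L^2(\rho_\ell)$. By Lemma \ref{LemRho}, $|y|\le M$ and $|f|\le M(1+\sqrt{\gamma_\ell})$. Moreover, by \eqref{gap},
\[
\int f^2\rho_\ell=\langle h,f\rho_\ell\rangle\le\|f\rho_\ell\|_\ell\le\Big(\theta_1\int f^2\rho_\ell\Big)^{1/2},
\]
so $\int f^2\rho_\ell\le\theta_1$. Fix $\theta_2\in(\theta_1,1)$. By Taylor's formula and the bound $\rho_\ell\le Me^{-c\gamma_\ell}$, there is a constant $t_0>0$ such that
\[
\log\int e^{tf}\rho_\ell\le\theta_1t^2/2+Mt^3\le\theta_2t^2/2\qquad(0\le t\le t_0).
\]
Suppose that $H\le H_0\triangleq\theta_2t_0^2/2$. Applying \eqref{entineq} to $F=tf$ with $t=\sqrt{2H/\theta_2}$ gives $\langle f,\mu\rangle\le\sqrt{2\theta_2H}$. Since $\langle\omega,\rho_\ell\rangle=0$,
\[
\|\nu\|_\ell=\langle f,\mu\rangle+y\cdot\langle\omega,\mu\rangle\le\sqrt{2\theta_2H}+M|\langle\omega,\mu\rangle| .
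\]

\medskip\noindent\emph{Large entropy.} By \eqref{FH}, it suffices to find $c,\eta>0$ such that
\[
\F_\ell(\mu)-\F_\ell(\rho_\ell)\ge cH
\]
whenever $H\ge H_0$, $|\langle\omega,\mu\rangle|\le\eta$ and $\ell$ is small. Suppose that this fails. Then, along a sequence $\ell\to0$, there are densities $\mu_\ell$ with relative entropies $H_\ell\ge H_0$ such that $\langle\omega,\mu_\ell\rangle\to0$ and $\F_\ell(\mu_\ell)-\F_\ell(\rho_\ell)\le o(H_\ell)$. Lemmas \ref{LemBasic}(ii) and \ref{LemRho} give
\begin{equation}\label{Hl}
H_\ell=\Ent(\mu_\ell)+\langle U_\ell,\mu_\ell\rangle+\log\Z_\ell\le M\{\F_\ell(\mu_\ell)-\F_\ell(\rho_\ell)\}+M'
\end{equation}
for a constant $M'$. So $H_\ell$ is bounded, and $\limsup\F_\ell(\mu_\ell)\le\F(\rho)$.

By Lemma \ref{LemBasic}(iii), a subsequence of $\mu_\ell$ converges weakly to a minimizer of $\F$ with center zero, which is $\rho$. Both terms of the free energy are lower semicontinuous and their sum converges. Hence $\Ent(\mu_\ell)\to\Ent(\rho)$ and $\gamma_\ell[\mu_\ell]\to W[\rho]$. The second limit and Fatou's lemma imply that, for every $K$,
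\[
\limsup\int_{|s|\ge K}(\gamma_\ell*\mu_\ell)\,\mu_\ell\le\int_{|s|\ge K}U\rho .
\]
By Lemmas \ref{LemBasic}(ii) and \ref{LemRho}, $0\le U_\ell\le M(1+\gamma_\ell*\mu_\ell)$ on $\B_\ell$. Thus the part of $\langle U_\ell,\mu_\ell\rangle$ with $|s|\ge K$ is uniformly small for large $K$. As $U_\ell\to U$ locally uniformly, $\langle U_\ell,\mu_\ell\rangle\to\langle U,\rho\rangle$. The equality in \eqref{Hl} now gives $H_\ell\to\Ent(\rho)+\langle U,\rho\rangle+\log\Z=0$, which contradicts $H_\ell\ge H_0$.
\end{proof}

\section{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{LemBasic}]
(i) The function $\sqrt{\gamma_\ell}$ is subadditive, since it is a multiple of the $L^2$ norm of an increment of the field. The uniform convergence theorem for regularly varying functions gives the local uniform convergence \cite[Section 1.5]{BGT}. These two facts give the upper bounds. By A1, A2 and continuity, $1-C(t)$ is comparable to $g(|t|)$ on $2\B$. Thus $\gamma_\ell(s)$ is comparable to $g(\ell|s|)/g(\ell)$ on $2\B_\ell$. Potter's bound \cite[Section 1.5]{BGT} says that this ratio is at least $c|s|^{\alpha/2}$ for $|s|\ge1$, which is the lower bound.

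(ii) The assumption implies that each half-space $\{t_i\le1\}$ and $\{t_i\ge-1\}$ has $\mu$-mass at least $1/4$. So, if $s\in\B_\ell$ and $\max_i|s_i|\ge2$, mass at least $1/4$ lies at points $t$ with $|s-t|\ge|s|/(2\sqrt d)$. At these points $\gamma_\ell(s-t)\ge c\gamma_\ell(s)$, because $g$ is increasing and regularly varying. This proves the first bound. The second follows from the first and from
\[
\Ent(\mu)\ge-\varepsilon\langle\gamma_\ell,\mu\rangle-\log\int_{\B_\ell}e^{-\varepsilon\gamma_\ell},
\]
with a small fixed $\varepsilon>0$.

(iii) By (i) and (ii), $\int|s|^{\alpha/2}\mu_j$ is bounded. So a subsequence converges weakly, and $\int|s|^{\alpha/4}\mu_j$ converges along it. The claim for $\Ent$ follows from the lower semicontinuity of relative entropy with respect to the density proportional to $e^{-|s|^{\alpha/4}}$. Since $\Ent(\mu_j)$ is bounded above, the limit has a density. The claim for $W$ follows from (i) and Fatou's lemma.

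(iv) For $\ell>0$, a minimizer $\rho_\ell$ exists because $\B_\ell$ is compact and $\F_\ell$ is weakly lower semicontinuous. Let $\tilde\mu_0$ be the density on $\B_\ell$ proportional to $e^{-\gamma_\ell*\mu_0}$. It exists by (ii), after a translation if $\ell=0$, and it is even when $\mu_0$ is even. Expanding $\gamma_\ell[\mu]$ around $\mu_0$ shows that
\[
\F_\ell(\mu)=H(\mu|\tilde\mu_0)-\tfrac12\|\mu-\mu_0\|_\ell^2+\mathrm{const},
\]
where the constant does not depend on $\mu$. Comparing $\mu=\tilde\mu_0$ with $\mu=\mu_0$ gives $\F_\ell(\tilde\mu_0)\le\F_\ell(\mu_0)-H(\mu_0|\tilde\mu_0)$. By minimality, $\tilde\mu_0=\mu_0$, and \eqref{FH} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemRho}]
Insert into $\F_\ell$ the normalized restriction of $\rho$ to $\B_\ell$. Dominated convergence gives $\limsup\F_\ell(\rho_\ell)\le\F(\rho)$. As $\rho_\ell$ is even, $\langle\omega,\rho_\ell\rangle=0$. By Lemma \ref{LemBasic}(iii), every subsequence has a further subsequence that converges weakly to an even minimizer of $\F$, which must be $\rho$. Thus $\rho_\ell\to\rho$ weakly and $\F_\ell(\rho_\ell)\to\F(\rho)$.

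Lemma \ref{LemBasic}(ii) gives $U_\ell\ge c\gamma_\ell-M$ and $\langle\gamma_\ell,\rho_\ell\rangle\le M$. The latter bound and Lemma \ref{LemBasic}(i) give $U_\ell\le2\gamma_\ell+M$. Hence $\Z_\ell$ is bounded above and away from zero, and the bounds on $\rho_\ell$ follow from Lemma \ref{LemBasic}(iv). These tail bounds, the weak convergence and Lemma \ref{LemBasic}(i) imply that $U_\ell\to U$ locally uniformly. By dominated convergence, $\Z_\ell\to\Z$, and therefore $\rho_\ell\to\rho$ locally uniformly.
\end{proof}

\end{document}
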